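\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\N{\mathcal{N}}
\def\bi{\mathbf{i}}
\def\bj{\mathbf{j}}
\def\bk{\mathbf{k}}
\DeclareMathOperator{\Inv}{Inv}

\title{Carriers and infinite products of Chevalley generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Using the carrier of box-ball systems, in the birational form supplied by the whurl relation, we prove two conjectures of Lam and Pylyavskyy on total positivity in loop groups. The infinite reduced words along which a given matrix factors into Chevalley generators form a principal ideal of the limit weak order, and every principal ideal arises in this way. The product map of an infinite reduced word is injective if and only if the word is minimal in its block.
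\end{abstract}
\maketitle

\section{Introduction}
In the 1950s Whitney \cite{Wh} and Loewner \cite{Lo} showed that an invertible totally nonnegative matrix is a product of elementary bidiagonal ones. Lusztig \cite{Lus} later made this the starting point of total positivity in reductive groups. For unipotent matrices his theory rests on two uniqueness statements. A matrix determines the permutation along whose reduced words it factors into Chevalley generators. Once a reduced word is chosen, the matrix also determines the parameters of the generators, and these were computed explicitly in \cite{BFZ}.

Lam and Pylyavskyy \cite{LP1,LP2} extended the subject to the loop group of $GL_n$, where infinite products of Chevalley generators appear. They found that both statements fail for infinite reduced words. One matrix can factor along inequivalent words, and it can factor along one word in many ways. They proved that the words available to a matrix form a lower ideal of a poset called the limit weak order. They also proved that the parameters can be unique for all matrices only if the word is minimal in its block of this poset.

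In 2009 they proposed replacements for the two lost statements \cite{LP2}. The \emph{principal ideal conjecture} says that the ideal always has a greatest element. The \emph{injectivity conjecture} says that minimality in the block is also sufficient for uniqueness. They obtained injectivity in some cases, on a restricted set of parameters.

\bigskip

The purpose of this article is to prove both conjectures for all $n$.

One of our tools comes from soliton cellular automata. The time evolution of the box-ball system \cite{TS} can be performed by a carrier that travels through the state \cite{TM}. Lam, Pylyavskyy and Sakamoto \cite{LPS} take both the carrier and the sites to be wires that go around a cylinder, and let them pass each other by the whurl relation of \cite{LP3}. They then analyse the resulting system by projecting it to a simpler one and by keeping track of what the carrier holds. One step of our proof applies such a carrier to matrices, without tropicalizing. Only the whurl relation for parallel wires is needed.

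In Section \ref{sec:inv} we forget periodicity and project an arbitrary totally nonnegative matrix to finite groups $GL_m$. This attaches an inversion set to the matrix. Everything then depends on Proposition \ref{prop:key}, which says that the inversion set of a periodic matrix contains no imaginary root. In Section \ref{sec:main} we deduce the two conjectures, and we show that every principal ideal occurs (Theorem \ref{th:main}). We also determine all intersections and inclusions among the sets of products (Corollary \ref{cor:meet}).

The proof of Proposition \ref{prop:key} is postponed to Section \ref{sec:proof}. There an imaginary root gives a carrier which can be sent through infinitely many sites. Its suitably normalized load increases at every site, and yet has to tend to zero.

Let us comment on related work. The closest is \cite{LP2}, whose results we quote in Theorem \ref{thm:LP}. Greedy factorizations, and their compatibility with braid moves, were also introduced there; Section \ref{sec:greedy} develops a non-periodic version. The combinatorics of infinite reduced words goes back to \cite{CP,Ito} and was pursued in \cite{LT,BS}. In particular, Barkley and Speyer \cite{BS} study periodic biclosed sets of the kind used below. We are not aware of progress on the two conjectures after \cite{LP2}.

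\bigskip

It would be interesting to treat the other affine types. Our argument unrolls a cylinder into a plane, so it is special to type $A$.

\section{Infinite products of Chevalley generators}

\subsection{Reduced words and wiring diagrams}
Fix $n\geq 2$. An \emph{ordinary word} is a finite sequence of integers. An \emph{affine word} is a finite or infinite sequence in $\Z/n\Z$. The wiring diagram of a word has one wire for each $p\in\Z$, which starts at position $p$ and is labelled $p$. An ordinary letter $i$ exchanges the wires at positions $i$ and $i+1$. An affine letter $i$ does so at all positions $i+rn$, $i+rn+1$ with $r\in\Z$. The word is \emph{reduced} if no two wires cross twice.

By a \emph{pair} we mean $(p,q)\in\Z^2$ with $p<q$. It is \emph{imaginary} if $p\equiv q \pmod n$. The \emph{inversion set} $\Inv(\bi)$ of a reduced word consists of the pairs of wires that cross, and we identify it with the set of crossings. For an ordinary word it depends only on the permutation $w$ represented, and is written $\Inv(w)$. Recall that $\Inv(u)\subset\Inv(w)$ if and only if a reduced word of $u$ extends to a reduced word of $w$.

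A set $I$ of pairs is \emph{periodic} if it is invariant under $(p,q)\mapsto(p+n,q+n)$ and its inverse. It is \emph{biclosed} if for all $p<q<r$
\begin{enumerate}
\item[(B1)] $(p,q),(q,r)\in I$ implies $(p,r)\in I$;
\item[(B2)] $(p,r)\in I$ implies $(p,q)\in I$ or $(q,r)\in I$.
\end{enumerate}
Inversion sets are biclosed. Under $(p,q)\mapsto\alpha_p+\cdots+\alpha_{q-1}$, the periodic biclosed sets without imaginary pairs are the biconvex sets of positive real affine roots. Their classification reads as follows, the finite case being classical.

\begin{theorem}[{\cite{CP,Ito}, see \cite[Section 4]{LP2}}]\label{thm:ICP}
A set of pairs is the inversion set of a reduced affine word if and only if it is periodic, is biclosed, and contains no imaginary pair.
\end{theorem}

Write $\bj\leq\bi$ if $\Inv(\bj)\subset\Inv(\bi)$. On infinite reduced words, identified when their inversion sets agree, this is the \emph{limit weak order}. Two such words lie in the same \emph{block} if their inversion sets differ by finitely many pairs modulo translation by $n$.

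\begin{lemma}\label{lem:block}
The block of an infinite reduced word $\bj$ has a least element $\bj^\circ$. The word $\bj$ is minimal in its block if and only if $(p,q)\in\Inv(\bj)$ implies $(p,q+n)\in\Inv(\bj)$.
\end{lemma}
\begin{proof}
Let $p<q$. Since $(q,q+n)$ is not an inversion, (B2) shows that the integers $s\geq0$ with $(p,q+sn)\in\Inv(\bj)$ form an initial segment. Let $I$ consist of the pairs for which this segment is infinite. Then $\Inv(\bj)\setminus I$ is finite modulo translation, and $I$ lies in the inversion set of every word of the block.

The set $I$ is periodic, has no imaginary pair, and inherits (B1). For (B2), let $(p,r)\in I$ and $p<q<r$. Apply (B2) in $\Inv(\bj)$ to $p<q+sn<r+2sn$. For each $s\geq 0$, one of $(p,q+sn)$ and $(q,r+sn)$ is an inversion, so one of $(p,q)$ and $(q,r)$ is in $I$. By Theorem \ref{thm:ICP} we have $I=\Inv(\bj^\circ)$ for some $\bj^\circ$. Both claims follow.
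\end{proof}

A \emph{prefix} of the diagram of a reduced affine word is a finite set $D$ of crossings which contains, with each crossing, all earlier crossings on its two wires. Every crossing lies in a prefix, and finite unions of prefixes are prefixes. A \emph{reading} of $D$ lists its crossings in an order compatible with the wires. It is a reduced ordinary word with inversion set $D$. Two crossings that share a position are joined by a chain of wire segments. Hence any two readings are related by exchanges of adjacent letters $j,j'$ with $|j-j'|\geq2$.

\subsection{Totally nonnegative matrices}
Unless stated otherwise, matrices are real, upper unitriangular and indexed by $\Z\times\Z$. They form a topological group under entrywise convergence. Let $\N$ be the closed semigroup of matrices whose minors are all nonnegative. Let $U_{\geq0}\subset\N$ consist of the periodic ones, those with $X_{i+n,j+n}=X_{i,j}$. This is the totally nonnegative part of the unipotent loop group \cite{LP1}.

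Write $A\preceq Y$ if $A^{-1}Y\in\N$. This is a closed partial order. If also $A\in\N$, we call $A$ a \emph{left divisor} of $Y$, and then $0\leq A\leq Y$ entrywise. For $X\in U_{\geq0}$ put $|X|=\sum_{i=1}^nX_{i,i+1}$, which is additive under multiplication. The $2\times2$ minors give $X_{i,j}\leq X_{i,i+1}\cdots X_{j-1,j}\leq|X|^{j-i}$ for $i<j$.

Let $x_i(a)$ differ from the identity by the entry $a$ in position $(i,i+1)$. For a finite interval $J\subset\Z$, let $U_J$ be the group of matrices that agree with the identity outside $J\times J$. We regard $U_J$ as a subgroup of $GL_J(\R)$, with Weyl group $S_J$ and lower Borel subgroup $B^-$.

\begin{theorem}[\cite{Wh,Lo,Lus}]\label{thm:fin}
The set $U_J\cap\N$ is the disjoint union of the cells $C_w=U_J\cap\N\cap B^-wB^-$, $w\in S_J$. For each reduced word $j_1\cdots j_\ell$ of $w$, the map $(a_1,\ldots,a_\ell)\mapsto x_{j_1}(a_1)\cdots x_{j_\ell}(a_\ell)$ is a bijection $\R_{>0}^\ell\to C_w$. For $a>0$, the set $C_wx_i(a)$ lies in $C_{ws_i}$ if $ws_i$ is longer than $w$, and in $C_w$ otherwise.
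\end{theorem}

We call $w$ the \emph{type} of the elements of $C_w$. The theorem implies:
\begin{equation}\label{eq:div}
\text{an element of $C_w$ has a left divisor in $C_u$}\iff\Inv(u)\subset\Inv(w).
\end{equation}

\subsection{The two conjectures}
The affine Chevalley generators are $e_i(a)=\prod_{r\in\Z}x_{i+rn}(a)$, where the factors commute. For a reduced affine word $\bi=i_1i_2\cdots$ and a summable sequence $a$ of positive numbers of the same length, the product
$$e_\bi(a)=e_{i_1}(a_1)e_{i_2}(a_2)\cdots$$
converges in $U_{\geq0}$. Let $E_\bi$ be the image of $e_\bi$, and let $\Omega$ be the union of the $E_\bi$ over all infinite reduced words.

\begin{theorem}[\cite{LP2}]\label{thm:LP}\
\begin{enumerate}
\item If $\bj\leq\bi$ are infinite reduced words, then $E_\bi\subset E_\bj$.
\item If an infinite reduced word $\bi$ is not minimal in its block, then $e_\bi$ is not injective.
\item If $\bi$ is a finite reduced word, then every left divisor in $U_{\geq 0}$ of an element of $E_\bi$ lies in $E_\bj$ for some $\bj\leq\bi$.
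\end{enumerate}
\end{theorem}

Part (1) is called the TNN braid limit theorem in \cite{LP2}.

\begin{conjecture}[\cite{LP2}]\label{conj:pic}
For every $X\in\Omega$, the infinite reduced words $\bj$ with $X\in E_\bj$ form a principal ideal of the limit weak order.
\end{conjecture}

\begin{conjecture}[\cite{LP2}]\label{conj:inj}
If an infinite reduced word $\bj$ is minimal in its block, then $e_\bj$ is injective.
\end{conjecture}

\subsection{The whurl relation and the carrier}
Let $k\geq1$, and put
$$M(m_1,\ldots,m_{k+1})=x_{k+1}(m_{k+1})\cdots x_1(m_1).$$
This is the bidiagonal matrix with entries $m_j$ in positions $(j,j+1)$.

\begin{lemma}\label{lem:carrier}
Suppose that positive numbers satisfy
\begin{equation}\label{eq:whurl}
M(c_1,\ldots,c_k,0)\,M(y_0,\ldots,y_k)=M(z_0,\ldots,z_k)\,M(0,c'_1,\ldots,c'_k).
\end{equation}
Then $c_1<z_0$, and
$$c'_1\cdots c'_k=c_1\cdots c_k\,\frac{z_k}{z_0-c_1}>c_1\cdots c_k\,\frac{z_k}{z_0}.$$
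\end{lemma}
\begin{proof}
The entry $(1,2)$ gives $y_0=z_0-c_1$. The entries $(j,j+2)$ give $c_jy_j=z_{j-1}c'_j$ for $1\leq j\leq k$. By the Cauchy--Binet formula, the minor of $M(m)M(m')$ with rows $1,\ldots,k+1$ and columns $2,\ldots,k+2$ equals
$$\sum_{r=1}^{k+2}\ \prod_{j\geq r}m_j\prod_{j<r}m'_j.$$
On each side of \eqref{eq:whurl} only one term survives, so $y_0\cdots y_k=z_0\cdots z_k$. Multiplying the $k$ relations $c_jy_j=z_{j-1}c'_j$ now gives $c_1\cdots c_k/y_0=c'_1\cdots c'_k/z_k$.
\end{proof}

If the lists of parameters are read cyclically, \eqref{eq:whurl} is the whurl relation \cite{LP3}, or birational $R$-matrix \cite{Y}, for $k+1$ parallel wires, with one parameter equal to $0$. Tropicalization turns this $0$ into $\infty$. So $(c_1,\ldots,c_k,0)$ is the birational form of a carrier with infinite capacity, as in \cite{TM,LPS}. We call $c_1\cdots c_k$ its \emph{load}. Tropically, the load is the number of balls being carried.

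\section{The inversion set of a matrix}\label{sec:inv}

\subsection{Projection to finite type}
\begin{lemma}\label{lem:proj}
Let $Y\in\N$ and let $J$ be a finite interval. There is a unique $Y_J\in U_J\cap\N$ such that, for all $A\in U_J$,
$$A\preceq Y\iff A\preceq Y_J.$$
\end{lemma}
\begin{proof}
Uniqueness holds because $\preceq$ is a partial order.

Suppose first that $Y\in U_K$ for a finite interval $K\supset J$. Write the type of $Y$ as $uv$, where $u\in S_J$ and $v$ is the shortest element of $S_Jv$. The lengths add, so $Y=FZ$ with $F\in C_u$ and $Z\in C_v$. To see that $Y_J=F$ works, it suffices to show that $G\in U_J$ and $GZ\in\N$ imply $G\in\N$.

Factor $GZ=F'Z'$ in the same manner, with $Z'$ of type $v'$. The element $H=F'^{-1}G$ of $U_J$ lies in $B^-u'B^-$ for some $u'\in S_J$. Since the lengths of $u'$ and $v$ add, $Z'=HZ$ lies in $B^-u'vB^-$. Thus $v'=u'v$. Both $v$ and $v'$ are shortest in their coset, so $u'=1$. Then $H\in U_J\cap B^-=\{1\}$, and $G=F'\in\N$.

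For general $Y$, let $Y^K\in U_K$ agree with $Y$ on $K\times K$. The map $Y\mapsto Y^K$ is a homomorphism, and a matrix lies in $\N$ if and only if all its truncations do. Put $F_K=(Y^K)_J$ for $K\supset J$. If $K\subset K'$, then truncating $F_{K'}\preceq Y^{K'}$ gives $F_{K'}\preceq Y^K$, and hence $F_{K'}\preceq F_K$. So the $F_K$ decrease entrywise to some $F\in U_J\cap\N$, and $F\preceq F_K$ for all $K$. For $A\in U_J$, the relation $A\preceq Y$ holds if and only if $A\preceq F_K$ for all $K$. This in turn is equivalent to $A\preceq F$.
\end{proof}

Let $w_J$ be the type of $Y_J$, and define
$$\Inv(Y)=\bigcup_J\Inv(w_J).$$
If $J\subset J'$, then $Y_J\preceq Y_{J'}$, so the union is increasing by \eqref{eq:div}. Hence $\Inv(Y)$ is biclosed. It is periodic when $Y\in U_{\geq0}$.

\subsection{Greedy parameters}\label{sec:greedy}
For $Y\in\N$ let $g_i(Y)$ be the largest $a\geq 0$ with $x_i(a)\preceq Y$. The \emph{greedy parameters} of $Y$ along an ordinary word $j_1\cdots j_\ell$ are defined successively by
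$$a_m=g_{j_m}\bigl(x_{j_{m-1}}(-a_{m-1})\cdots x_{j_1}(-a_1)Y\bigr).$$

\begin{lemma}\label{lem:greedy}
Let $Y\in\N$ and let $u$ be a permutation of $\Z$ with finite support. Then $Y$ has a left divisor in $C_u$ if and only if $\Inv(u)\subset\Inv(Y)$. In that case the greedy parameters along any reduced word $j_1\cdots j_\ell$ of $u$ are positive, and the product $x_{j_1}(a_1)\cdots x_{j_\ell}(a_\ell)$ depends only on $u$ and $Y$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem:proj} and \eqref{eq:div}, for large $J$.

For the second, choose $J$ with $u\in S_J$ and $\Inv(u)\subset\Inv(w_J)$. By Lemma \ref{lem:proj}, the matrices $Y$ and $Y_J$ have the same greedy parameters along our word. Extend the word to a reduced word of $w_J$, and factor $Y_J$ along it, with parameters $b_1,b_2,\ldots$. The product of the factors after the $m$-th has a type without the inversion $(j_m,j_m+1)$. So it has no left divisor $x_{j_m}(c)$ with $c>0$. By induction, $a_m=b_m$. The product in question is therefore the first factor of $Y_J\in C_u\cdot C_{u^{-1}w_J}$, which is unique by Theorem \ref{thm:fin}.
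\end{proof}

In particular, exchanging two adjacent commuting letters of the word only exchanges their greedy parameters.

\begin{prop}\label{prop:per}
Let $X\in U_{\geq0}$ and let $\bi$ be a finite or infinite reduced affine word. Then $X$ has a left divisor in $E_\bi$ if and only if $\Inv(\bi)\subset\Inv(X)$.

In that case there is a periodic function $z:\Inv(\bi)\to\R_{>0}$ which gives the greedy parameters of $X$ along every reading of every prefix. If $a_m$ is the value of $z$ on the crossings of the $m$-th letter, then $\sum_m a_m\leq|X|$ and $e_\bi(a)\preceq X$.
\end{prop}
\begin{proof}
Suppose that $e_\bi(b)\preceq X$, and let $D$ be a prefix. The factors $x_j(b_m)$ of $e_\bi(b)$ that belong to $D$ can be commuted to the left. So their product is a left divisor of $X$, and $D\subset\Inv(X)$ by Lemma \ref{lem:greedy}. Every crossing lies in a prefix, so $\Inv(\bi)\subset\Inv(X)$.

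Conversely, assume this inclusion. A reading of a prefix $D$ assigns a positive greedy parameter to each crossing of $D$. By the remark above, the assignment does not depend on the reading. It does not change when $D$ is enlarged, because $D$ can be read first. This defines $z$, and $z$ is periodic because $X$ is.

The product over any prefix is a left divisor of $X$. Letting prefixes exhaust the crossings of the first $m$ letters, we get $e_{i_1}(a_1)\cdots e_{i_m}(a_m)\preceq X$. Hence $a_1+\cdots+a_m\leq|X|$. If $\bi$ is infinite, let $m\to\infty$.
\end{proof}

\subsection{Absence of imaginary roots}
\begin{prop}\label{prop:key}
If $X\in U_{\geq0}$, then $\Inv(X)$ contains no imaginary pair.
\end{prop}

The proof is given in Section \ref{sec:proof}, and uses only the results above.

\begin{theorem}\label{thm:word}
For every $X\in U_{\geq0}$ there is a finite or infinite reduced affine word $\bi(X)$ with inversion set $\Inv(X)$. For every reduced affine word $\bj$, the matrix $X$ has a left divisor in $E_\bj$ if and only if $\bj\leq\bi(X)$.
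\end{theorem}
\begin{proof}
Combine Proposition \ref{prop:key}, Theorem \ref{thm:ICP} and Proposition \ref{prop:per}.
\end{proof}

\section{Factorization along infinite words}\label{sec:main}

\subsection{Forced parameters}
\begin{prop}\label{prop:rigid}
Let $\bj$ be a reduced affine word, and let $e_\bj(a)$ be a left divisor of $X\in U_{\geq0}$. Suppose that the $m$-th letter crosses the wires $p<q$, and that $(p,q+n)\in\Inv(\bj)$. Then $a_m$ is determined by $X$ and $a_1,\ldots,a_{m-1}$.
\end{prop}
\begin{proof}
Put $X_r=e_{j_r}(-a_r)\cdots e_{j_1}(-a_1)X\in U_{\geq0}$. Let $i$ and $i+1$ be the positions of the wires $p$ and $q$ just before the $m$-th letter. We show that $a_m$ equals $g=g_i(X_{m-1})$.

Clearly $a_m\leq g$. Suppose that $a_m<g$. Proposition \ref{prop:per}, for a word with one letter, gives $e_i(g)\preceq X_{m-1}$. So $e_i(g-a_m)\preceq X_m$, and $(i,i+1)\in\Inv(X_m)$.

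After the $m$-th letter, the wire $p$ is at position $i+1$ and the wire $q+n$ is at position $i+n>i+1$. So these two wires have not crossed yet. By hypothesis they cross later, which means that $(i+1,i+n)$ is an inversion of $\bj'=j_{m+1}j_{m+2}\cdots$. Since $X_m$ has a left divisor in $E_{\bj'}$, we get $(i+1,i+n)\in\Inv(X_m)$. Now (B1) gives $(i,i+n)\in\Inv(X_m)$, contrary to Proposition \ref{prop:key}.
\end{proof}

\begin{cor}\label{cor:rigid}
Let $\bj$ be an infinite reduced word which is minimal in its block, and let $X\in U_{\geq0}$. There is at most one sequence $a$ with $e_\bj(a)\preceq X$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:block}, Proposition \ref{prop:rigid} applies to every letter.
\end{proof}

For an arbitrary infinite reduced word, the proposition applies to all but finitely many letters. So a point in a fibre of $e_\bj$ is always determined by finitely many of its coordinates.

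\subsection{Principal ideals and injectivity}
\begin{theorem}\label{th:main}
Let $\bj$ be an infinite reduced word.
\begin{enumerate}
\item For $X\in\Omega$ the word $\bi(X)$ is infinite, and $X\in E_\bj$ if and only if $\bj\leq\bi(X)$.
\item The map $e_\bj$ is injective if and only if $\bj$ is minimal in its block.
\item There is $X\in E_\bj$ with $\Inv(X)=\Inv(\bj)$.
\end{enumerate}
In particular Conjectures \ref{conj:pic} and \ref{conj:inj} hold, and every principal ideal of the limit weak order is the ideal of some $X\in\Omega$.
\end{theorem}
\begin{proof}
(1) Choose an infinite reduced word $\bk$ with $X\in E_\bk$, and put $\bi=\bi(X)$. Theorem \ref{thm:word} gives $\bk\leq\bi$, so $\bi$ is infinite. It also gives $X=e_\bi(a)Y$ for some $a$ and some $Y\in U_{\geq0}$. Since $\bk^\circ\leq\bk\leq\bi$, Theorem \ref{thm:LP}(1) lets us write
$$X=e_{\bk^\circ}(b),\qquad e_\bi(a)=e_{\bk^\circ}(b').$$
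Both products are left divisors of $X$, so $b=b'$ by Corollary \ref{cor:rigid}. Hence $Y=1$ and $X\in E_\bi$. If $\bj\leq\bi$, then $X\in E_\bj$ by Theorem \ref{thm:LP}(1). The converse is part of Theorem \ref{thm:word}.

(2) One direction is Corollary \ref{cor:rigid}, and the other is Theorem \ref{thm:LP}(2).

(3) We choose rapidly decreasing parameters. Suppose that $a_1,\ldots,a_m$ have been chosen, and put $A_m=e_{j_1}(a_1)\cdots e_{j_m}(a_m)$. Let $Z\in U_{\geq0}$ with $|Z|\to0$, and fix a finite interval $J$. The matrices $(A_mZ)_J$ stay bounded. Each of their limit points is a left divisor of $A_m$ lying in $U_J$, and so is a left divisor of $(A_m)_J$.

Hence there is $\eta_m>0$ with the following property. If $|Z|\leq\eta_m$ and $J\subset[-m,m]$, then $(A_mZ)_J$ is entrywise within $1/m$ of a left divisor of $(A_m)_J$. Choose $0<a_{m+1}\leq2^{-m}\min(\eta_1,\ldots,\eta_m)$ and continue. Then $\sum_{r>m}a_r\leq\eta_m$ for all $m\geq1$. Put $X=e_\bj(a)$.

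Fix $J$, and let $F_m=(A_m)_J$. These matrices increase for $\preceq$ and are bounded by $X$. So they converge to some $F$, and $F_m\preceq F$. By \eqref{eq:div}, their types are eventually equal to one permutation $v\in S_J$. Theorems \ref{thm:word} and \ref{thm:LP}(3) give
$$\Inv(v)\subset\Inv(A_m)=\Inv(j_1\cdots j_m)\subset\Inv(\bj)$$
for large $m$.

The parameters of $F_m$ along a reduced word of $v$ are bounded by $|X|$. So $F$ is a product of $\ell(v)$ generators with nonnegative parameters, and its type has length at most $\ell(v)$. As $F$ has a left divisor of type $v$, its type is $v$. By the choice of the $\eta_m$, the matrix $X_J$ is a limit of left divisors of $F$. Thus $X_J\preceq F$, and the type of $X_J$ has all its inversions in $\Inv(\bj)$. This proves $\Inv(X)\subset\Inv(\bj)$. The opposite inclusion follows from Proposition \ref{prop:per}.
\end{proof}

\begin{cor}\label{cor:meet}
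Let $\bi$ and $\bj$ be infinite reduced words.
\begin{enumerate}
\item We have $E_\bi\subset E_\bj$ if and only if $\bj\leq\bi$.
\item If $\bi$ and $\bj$ have no common upper bound, then $E_\bi\cap E_\bj=\emptyset$. Otherwise they have a join, and $E_\bi\cap E_\bj=E_{\bi\vee\bj}$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from Theorem \ref{th:main}(1) and (3). For (2), a matrix $X\in E_\bi\cap E_\bj$ supplies the upper bound $\bi(X)$.

Now suppose that an upper bound exists. Let $I$ be the closure of $\Inv(\bi)\cup\Inv(\bj)$ under (B1). It is periodic, and it has no imaginary pair because it lies in the inversion set of the upper bound. A pair $(p,r)\in I$ is joined by a chain of inversions of $\bi$ or $\bj$. An integer $q$ between $p$ and $r$ is either a node of the chain or lies inside one of its links. In the second case apply (B2) to that link. Either way $(p,q)\in I$ or $(q,r)\in I$. So $I$ is an inversion set by Theorem \ref{thm:ICP}, and it defines $\bi\vee\bj$. Theorem \ref{th:main}(1) finishes the proof.
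\end{proof}

\begin{example}
Let $n=3$. The word $\bj=210\,210\cdots$ has as inversions the pairs $(p,q)$ with $3\nmid p$ and $3\mid q$, so it is minimal in its block. Group its letters in twos, give the $m$-th group the parameters $2^{-m-2}$ and $2^{-m}$, and put
$$X=e_2(\tfrac18)e_1(\tfrac12)\cdot e_0(\tfrac1{16})e_2(\tfrac14)\cdot e_1(\tfrac1{32})e_0(\tfrac18)\cdots.$$
For $t=2^{-m-1}$, the relation \eqref{eq:whurl} with $k=1$ reads
$$e_i(t)\cdot e_{i+1}(t)e_i(t)=e_{i+1}(\tfrac t2)e_i(2t)\cdot e_{i+1}(\tfrac t2).$$
So a carrier with load $\frac14$ can pass through all the groups, its load being halved each time. In the limit,
$$X=e_1(\tfrac14)\cdot e_2(\tfrac14)e_1(\tfrac14)\cdot e_0(\tfrac18)e_2(\tfrac18)\cdots.$$
Thus $X$ also lies in $E_{1\bj}$, and $(1,2)\in\Inv(X)$.

By Theorem \ref{th:main}, the first display is the only factorization of $X$ along $\bj$. Along $1\bj$, Theorem \ref{thm:LP}(1) and Proposition \ref{prop:rigid} give exactly one factorization for each first parameter in $(0,\frac14]$. Finally, $X$ factors along no word with the inversion $(2,4)$, since otherwise $(1,4)\in\Inv(X)$.
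\end{example}

\section{Proof of Proposition \ref{prop:key}}\label{sec:proof}
Suppose that $X\in U_{\geq0}$ and that $\Inv(X)$ contains an imaginary pair. By (B2) and periodicity, it contains a pair $(p_0,p_0+n)$. By (B1), it then contains all pairs of integers congruent to $p_0$. For each $q$ with $p_0<q<p_0+n$, at least one of $(p_0,q)$ and $(q,p_0+n)$ lies in $\Inv(X)$.

We may assume that $(p_0,q)\in\Inv(X)$ for at least one such $q$. To see this, consider the automorphism
$$\sigma(Y)_{i,j}=(-1)^{i+j}(Y^{-1})_{-j,-i}.$$
It sends $x_i(a)$ to $x_{-i-1}(a)$ and is compatible with truncation to intervals. By Theorem \ref{thm:fin} it therefore preserves $\N$, and it also preserves $U_{\geq0}$ and $\preceq$. It acts on inversion sets by $(p,q)\mapsto(-q,-p)$. So replacing $X$ by $\sigma(X)$ and $p_0$ by $-p_0-n$ exchanges the two alternatives. Since $n\geq2$, one of them occurs.

\subsection{The state}
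Put
$$Q=\{q+rn\mid r\in\Z,\ p_0<q<p_0+n,\ (p_0,q)\in\Inv(X)\},\qquad P=\Z\setminus Q.$$
Both sets are nonempty unions of residue classes, and $p_0\in P$. Let
$$I_0=\{(p,q)\mid p\in P,\ q\in Q,\ p<q\}.$$

\begin{lemma}
We have $I_0\subset\Inv(X)$.
\end{lemma}
\begin{proof}
Let $(p,q)\in I_0$. After a translation we may assume $p_0<q<p_0+n$, so that $(p_0,q)\in\Inv(X)$. If $p\equiv p_0\pmod n$, then $p\leq p_0$ and (B1) gives the claim. If $p_0<p<q$, then $(p_0,p)\notin\Inv(X)$ because $p\in P$, and (B2) gives the claim.

In the remaining case there is $p'\equiv p_0\pmod n$ with $p'<p<p'+n\leq p_0$. As before $(p',p)\notin\Inv(X)$, so $(p,p'+n)\in\Inv(X)$ by (B2). The first case gives $(p'+n,q)\in\Inv(X)$, and (B1) applies.
\end{proof}

The set $I_0$ is periodic and biclosed, and has no imaginary pair. By Theorem \ref{thm:ICP} it is the inversion set of an infinite reduced word. In its diagram no two wires of $P$ cross, and no two wires of $Q$ cross. So each wire $p\in P$ meets the wires $q>p$ of $Q$ in increasing order. Each wire $q\in Q$ meets the wires $p<q$ of $P$ in decreasing order. The wires of $Q$ will be the sites of the state.

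Let $z(p,q)>0$ be the greedy parameters given by Proposition \ref{prop:per}. They are periodic, and summable modulo translation. Hence
\begin{equation}\label{eq:z}
z(p_0+n,q)=z(p_0,q-n)\quad(q>p_0+n),\qquad\qquad\lim_{q\to\infty}z(p_0,q)=0,
\end{equation}
where $q$ runs over $Q$.

\subsection{The carrier}
Let $p_0<p_1<\cdots<p_k=p_0+n$ be the elements of $P\cap[p_0,p_0+n]$. For $0<j<k$ we have $(p_0,p_j)\notin\Inv(X)$, so $(p_j,p_k)\in\Inv(X)$ by (B2). Together with $(p_0,p_k)$, this gives
$$\Gamma=\{(p_j,p_k)\mid 0\leq j<k\}\subset\Inv(X).$$

For $q\in Q$ with $q>p_k$, the set
$$D_q=\{(p,q')\in I_0\mid p\geq p_0,\ q'\leq q\}$$
is a prefix. It rearranges the wires with labels in $[p_0,q]$ so that those of $Q$ come first and those of $P$ come next, each in increasing order. In particular $p_0,\ldots,p_k$ then occupy consecutive positions.

Continue a reading of $D_q$ by moving the wire $p_k$ down across $p_{k-1},\ldots,p_0$. These $k$ crossings form the \emph{carrier}. The whole word is reduced, with inversion set $D_q\cup\Gamma\subset\Inv(X)$. By Lemma \ref{lem:greedy}, the crossings of the carrier have positive greedy parameters $c_k,\ldots,c_1$, which do not depend on the reading of $D_q$. Let $\kappa(q)=c_1\cdots c_k$ be the load. Each $c_j$ is at most a superdiagonal entry of $X$, so
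\begin{equation}\label{eq:bound}
0<\kappa(q)\leq|X|^k.
\end{equation}

\subsection{Passing a site}
Let $q^+$ be the element of $Q$ that follows $q$.

\begin{lemma}\label{lem:step}
We have $\kappa(q^+)\,z(p_0,q^+)>\kappa(q)\,z(p_0,q^+-n)$.
\end{lemma}
\begin{proof}
The prefix $D_{q^+}$ is obtained from $D_q$ by moving the wire $q^+$ down across the wires of $P\cap[p_0,q^+)$. Let $D'$ be the prefix at which $q^+$ has crossed exactly those with labels greater than $p_k$. The crossings of $D'\setminus D_q$ involve only positions above that of $p_k$, so they commute with the crossings of the carrier. Hence the carrier still has the parameters $c_k,\ldots,c_1$ when it is placed after $D'$.

After $D'$, the wires $p_0,\ldots,p_k,q^+$ occupy consecutive positions, which we renumber $1,\ldots,k+2$. A reading of $D'$ can be continued in two ways.
\begin{enumerate}
\item[(A)] First the carrier, and then $q^+$ moves down across all $k+1$ wires. The letters are $k,\ldots,1$, followed by $k+1,\ldots,1$. The greedy parameters are $c_k,\ldots,c_1$, followed by some $y_k,\ldots,y_0$.
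\item[(B)] First $q^+$ moves down, which completes $D_{q^+}$, and then the carrier. The letters are $k+1,\ldots,1$, followed by $k+1,\ldots,2$. The greedy parameters are $z_k,\ldots,z_0$, where $z_j=z(p_j,q^+)$, followed by $c'_k,\ldots,c'_1$ with product $\kappa(q^+)$.
\end{enumerate}
Both words are reduced, with the same inversion set $D_{q^+}\cup\Gamma\subset\Inv(X)$. So they represent the same permutation. By Lemma \ref{lem:greedy} all the parameters are positive, and the two greedy products are equal. Cancelling the common factor that belongs to $D'$, we obtain exactly \eqref{eq:whurl}. Lemma \ref{lem:carrier} gives
$$\kappa(q^+)>\kappa(q)\,\frac{z(p_k,q^+)}{z(p_0,q^+)},$$
and $z(p_k,q^+)=z(p_0,q^+-n)$ by \eqref{eq:z}.
\end{proof}

\subsection{The normalized load}
For $q\in Q$ with $q>p_k$, put
$$\Lambda(q)=\kappa(q)\prod_{\substack{q'\in Q\\ q-n<q'\leq q}}z(p_0,q')>0.$$
When $q$ is replaced by $q^+$, the product loses the factor $z(p_0,q^+-n)$ and gains the factor $z(p_0,q^+)$. So Lemma \ref{lem:step} says that $\Lambda(q^+)>\Lambda(q)$.

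On the other hand, the product has a fixed positive number of factors, and each of them tends to $0$ by \eqref{eq:z}. Together with \eqref{eq:bound}, this gives $\Lambda(q)\to0$ as $q\to\infty$. An increasing sequence of positive numbers cannot tend to $0$. This contradiction proves Proposition \ref{prop:key}. \qed

\end{document}
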